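\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathscr E}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HH}{HH}

\title[Hochschild cohomology of Whitney jets]{Hochschild cohomology of algebras of Whitney jets: a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46M18, 46E25, 16E40, 58C25}
\keywords{Whitney jets, continuous Hochschild cohomology, divided differences}

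\begin{document}

\begin{abstract}
We show that the continuous Hochschild cohomology of the algebra of Whitney jets on a compact set $K\subseteq\R^d$ can be larger than the space of Whitney polyvector fields. This disproves a conjecture of Meyer. The two spaces always agree in degrees $\le 2$. For $d\ge7$ they differ in all degrees $3,\ldots,d+3$ for a suitable convergent sequence, and also for a contractible quasiconvex set.
\end{abstract}

\maketitle

\section{Introduction}

For a closed set $K\subseteq\R^d$ let $\II(K)$ be the ideal of those complex valued smooth functions which are flat on $K$, i.e., vanish there with all their derivatives. The quotient
\[
  \EE(K)=C^\infty(\R^d)/\II(K)
\]
is the Fr\'echet algebra of {\it Whitney jets} on $K$. Its continuous Hochschild cohomology $\HH^p(\EE(K),\EE(K))$ is the cohomology of the complex of continuous $p$-linear maps $c:\EE(K)^p\to\EE(K)$ with the differential
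\begin{align*}
  \delta c(f_0,\ldots,f_p)={}& f_0\,c(f_1,\ldots,f_p)+\sum_{k=1}^p(-1)^kc(f_0,\ldots,f_{k-1}f_k,\ldots,f_p)\\
  &+(-1)^{p+1}c(f_0,\ldots,f_{p-1})\,f_p.
\end{align*}
A Whitney $p$-vector field $v\in\EE(K)\otimes\bigwedge^p\C^d$ gives the cocycle
\[
  \eps(v)(f_1,\ldots,f_p)=\sum_{j_1<\cdots<j_p}v_{j_1\ldots j_p}\,\partial_{j_1}f_1\cdots\partial_{j_p}f_p,
\]
which is cohomologous to its more customary antisymmetrization. The induced map
\[
  \eps:\EE(K)\otimes{\textstyle\bigwedge^p}\C^d\longrightarrow\HH^p(\EE(K),\EE(K))
\]
is always injective. In view of the theorem of Hochschild, Kostant, and Rosenberg \cite{HKR} on regular affine algebras, we say that $K$ has the {\it HKR property} if $\eps$ is bijective in all degrees. These cohomology groups govern the deformations of $\EE(K)$, with the obstructions lying in degree $3$. Deformation quantizations of Whitney jets are studied in \cite{PPT}.

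The set $K=\R^d$ has the HKR property by the work of Connes \cite{Co}, see also Pflaum \cite{Pf}. Brasselet and Pflaum \cite{BrPf} treated the Hochschild homology and cohomology of $\EE(K)$ for regular sets with regularly situated diagonals, a class containing the subanalytic sets. Meyer \cite{Me} then proved an excision theorem which needs no extension operator $\EE(K)\to C^\infty(\R^d)$. With it he computed the Hochschild {\it homology} for every closed set, and also the cohomology with coefficients in the Banach spaces of jets of finite order. His method does not reach the coefficients $\EE(K)$. In the introduction of \cite{Me} he leaves this case open and states it as likely that every closed set has the HKR property.

We prove that this is false. For every $d\ge7$ there are compact sets $K\subseteq\R^d$ for which the cokernel of $\eps$ is infinite dimensional in each of the degrees $3\le p\le d+3$. In particular,
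\[
  \HH^{d+3}(\EE(K),\EE(K))\neq0,
\]
although there are no polyvector fields in degrees above $d$. The degree $3$ is the smallest possible one. For $K$ one can take
\begin{enumerate}[(i)]
\item a convergent sequence together with its limit, or
\item a polyhedron to which a null sequence of rectangles is attached.
\end{enumerate}
The second set is quasiconvex, hence regular in Whitney's sense, and its powers are regularly situated to the diagonals. These conditions, which are the ones used in \cite{BrPf}, are therefore not sufficient when the coefficients are jets of infinite order. Our sets are not subanalytic, and they do not affect the results on homology or on coefficients of finite order.

The additional cohomology class is built from divided differences along the sides of a pentagon which depends on three parameters. The formula is a discrete form of Chen's iterated integrals \cite{Ch}. To show that the class is non-zero we test continuity estimates with cut-off polynomials on clusters of extremely different sizes. Such tests are familiar from proofs that extension operators do not exist, see Tidten \cite{Ti} and, for divided differences on finite clusters, Frerick, Jord\'a, and Wengenroth \cite[section 4]{FJW}. Here we use two of them, with opposite orderings of the clusters, to force an operator to become local.

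In section 2 we show that $\eps$ is always bijective in degrees $\le2$, and that subsets of $\R$ as well as sets with an extension operator have the HKR property. In section 3 we construct the cocycle and obtain from it a necessary condition. Section 4 contains the sets which violate this condition.

\section{Sufficient conditions}

A function is called $m$-flat on $K$ if its derivatives of order $\le m$ vanish on $K$. We will use the following standard facts.
\begin{enumerate}[(A)]
\item A smooth function which is $m$-flat on $K$ is a limit in $C^m(\R^d)$ of test functions with support in $\R^d\setminus K$, see the proof of \cite[Theorem 2.3.3]{Ho}. In particular, these test functions are dense in $\II(K)$.
\item If $q\ne0$ is a polynomial and $qf\in\II(K)$ then $f\in\II(K)$, because rings of formal power series have no zero divisors.
\item Let $X,X'$ be closed sets with $\dist(x,X\cap X')\le C\dist(x,X')$ for $x\in X$. Then $\EE(X\cup X')$ is isomorphic, by restriction, to the space of all pairs in $\EE(X)\times\EE(X')$ which agree in $\EE(X\cap X')$. This is a case of \L ojasiewicz's theorem on regularly situated sets \cite[Theorem I.5.5]{Ma}, combined with the open mapping theorem.
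\end{enumerate}

For closed sets $L\subseteq K$ we write $C^p(K,L)$ for the space of continuous $p$-linear maps $\EE(K)^p\to\EE(L)$ and $H^p(K,L)$ for the cohomology with respect to $\delta$. Thus $H^p(K,K)=\HH^p(\EE(K),\EE(K))$, and $\eps$ maps $\EE(L)\otimes\bigwedge^p\C^d$ to $H^p(K,L)$. Smooth functions act on cochains by multiplication of the values, and partial derivatives act by
\[
  (\partial_jc)(f_1,\ldots,f_p)=\partial_j\big(c(f_1,\ldots,f_p)\big)-\sum_{k=1}^pc(f_1,\ldots,\partial_jf_k,\ldots,f_p).
\]
Both operations commute with $\delta$, the $\partial_j$ commute with each other, and
\begin{equation}\label{weyl}
  \partial_j(gc)=(\partial_jg)c+g\,\partial_jc.
\end{equation}
We also need the cup product with $\partial_j$ and the insertion of the coordinate $x_j$,
\begin{align*}
  \lambda_jc(f_0,\ldots,f_p)&=\partial_jf_0\cdot c(f_1,\ldots,f_p),\\
  \kappa_jc(f_1,\ldots,f_{p-1})&=\sum_{k=0}^{p-1}(-1)^kc(f_1,\ldots,f_k,x_j,f_{k+1},\ldots,f_{p-1}),
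\end{align*}
where $\kappa_j=0$ in degree $0$. These are special cases of Gerstenhaber's operations \cite{Ge}. They anticommute with $\delta$, and separating the term $k=0$ shows
\begin{equation}\label{car}
  \kappa_j\lambda_j+\lambda_j\kappa_j=\mathrm{id},\qquad \kappa_j\lambda_i+\lambda_i\kappa_j=0\ \text{ for } i\ne j.
\end{equation}
For a $p$-cochain $c$ let $\alt(c)$ be the $p$-vector field with the coefficients
\[
  \kappa_{j_p}\cdots\kappa_{j_1}c=\sum_{\pi}\sgn(\pi)\,c(x_{j_{\pi(1)}},\ldots,x_{j_{\pi(p)}}).
\]
Then $\alt$ vanishes on coboundaries and $\alt\circ\,\eps=\mathrm{id}$. This proves that $\eps$ is injective on the level of cohomology.

The next theorem follows Connes' method \cite{Co}. Its second part is close to the older excision theorems with a linear section which are recalled in \cite{Me}. It applies, e.g., to compact subanalytic sets with dense interior \cite{Bi}.

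\begin{theo}\label{sufficient}
Let $L\subseteq K\subseteq\R^d$ be closed. Then $\eps$ maps onto $H^p(K,L)$ for all $p$ in each of the following cases:
\begin{enumerate}[(1)]
\item $K$ is a product of closed subsets of $\R$.
\item The quotient map $C^\infty(\R^d)\to\EE(K)$ has a continuous linear right inverse.
\end{enumerate}
\end{theo}

\begin{proof}
For closed sets $K,K'$, fact (A) and a partition of unity show that $\II(K)\otimes C^\infty+C^\infty\otimes\II(K')$ is dense in $\II(K\times K')$. Hence $\EE(K)\hat\otimes\EE(K')=\EE(K\times K')$. For $K\subseteq K'$ let $\KK(K,K')$ be the Koszul complex
\[
  0\to\EE(K\times K')\otimes{\textstyle\bigwedge^d}\C^d\to\cdots\to\EE(K\times K')\to\EE(K)\to0,
\]
whose maps are the contraction with $x-x'$ and, at the end, the restriction to the diagonal. If $\KK(K,K)$ has a continuous linear contracting homotopy then it is an admissible free bimodule resolution of $\EE(K)$. By the comparison theorem \cite[chapter III]{He}, the antisymmetrization map to the bar resolution is then a homotopy equivalence. It follows that $\alt$ is bijective on $H^p(K,L)$, and hence so is $\eps$.

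(1) For $d=1$ a contracting homotopy is given by $f\mapsto f\otimes1$ and
\[
  F\mapsto\frac{F(x,x')-F(x,x)}{x-x'},
\]
which is well defined on $\EE(K\times K)$ by (B). For products one takes the tensor product of these complexes.

(2) The homotopy just obtained for $\KK(\R^d,\R^d)$ is linear over the functions of $x$, so that it induces one for $\KK(K,\R^d)$. Let $\mathcal N$ be the kernel of $\EE(K\times\R^d)\to\EE(K\times K)$. By (C), applied to the diagonal and $K\times\R^d$, each element of $\mathcal N$ has a representative which is flat on the diagonal, and hence divisible by $q=|x-x'|^2$. Together with (B) and the open mapping theorem this shows that multiplication by $q$ is an automorphism of $\mathcal N$. Exterior multiplication by $(x-x')/q$ thus contracts the kernel of $\KK(K,\R^d)\to\KK(K,K)$. The extension operator splits this surjection in each degree, and therefore $\KK(K,K)$ is contractible, too.
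\end{proof}

In low degrees no assumption is needed.

\begin{proposition}\label{low}
For all closed sets $L\subseteq K$ and $p\le2$, $\eps$ maps onto $H^p(K,L)$.
\end{proposition}

\begin{proof}
The case $p=0$ is trivial. A $1$-cocycle $X$ is a continuous derivation, and the density of the polynomials gives $X=\sum_jX(x_j)\partial_j$.

A $2$-cocycle $c$ can be regarded as an element of $C^2(\R^d,L)$. By theorem \ref{sufficient} we have $c=\eps(v)+\delta b$ with $b\in C^1(\R^d,L)$. Evaluation at $f,g\in\II(K)$ yields $b(fg)=0$. Every test function with support in $\R^d\setminus K$ is such a product. By (A), $b$ vanishes on $\II(K)$, which means $b\in C^1(K,L)$.
\end{proof}

As a consequence, it will be enough to find one additional class in degree $3$.

\begin{proposition}\label{higher}
If $\eps$ does not map onto $H^3(K,K)$ then its range has infinite codimension in $H^p(K,K)$ for $3\le p\le d+3$.
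\end{proposition}

\begin{proof}
There is $u\in H^3(K,K)$ with $u\neq0$ and $\alt(u)=0$. Then $\alt(\kappa_ju)=0$, and proposition \ref{low} implies $\kappa_ju=0$ for all $j$. For $0\le k\le d$ we get from \eqref{car}
\[
  \kappa_k\cdots\kappa_1\,\lambda_1\cdots\lambda_k\,u=u.
\]
The range of $\eps$ is invariant under all $\kappa_j$, again by \eqref{car}, and it does not contain $u$. Hence it does not contain $\lambda_1\cdots\lambda_ku\in H^{3+k}(K,K)$. The range is also invariant under $x_1$ and $\partial_1$. By \eqref{weyl} the commutator of these two operators on the non-zero cokernel is the identity, which is impossible in finite dimensions.
\end{proof}

\section{A necessary condition}

From now on let $d\ge7$. We write the points of $\R^d$ as
\[
  x=(z,y,t)\in\R^3\times\R^{d-5}\times\R^2\quad\text{and put}\quad w=(z,y).
\]
For each $z$ we consider the pentagon in the $t$-plane with the vertices $M_0z=M_5z=0$ and
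\begin{equation}\label{vertices}
\begin{aligned}
  M_1z&=(z_1,0), & M_2z&=(z_1,z_2),\\
  M_3z&=(z_1+z_3,z_2+z_3),\qquad & M_4z&=(0,z_2+z_3).
\end{aligned}
\end{equation}
Its sides have fixed directions: $M_iz-M_{i-1}z=\phi_i(z)u_i$ with constant vectors $u_i\in\R^2$ and
\[
  (\phi_1,\ldots,\phi_5)=(z_1,\ z_2,\ z_3,\ z_1+z_3,\ z_2+z_3).
\]
To a closed set $S\subseteq\R^{d-2}$ we associate
\[
  K_S=\{(z,y,M_iz):(z,y)\in S,\ 0\le i\le4\}\quad\text{and}\quad L_S=S\times\{0\}\subseteq K_S.
\]
For $S=\R^{d-2}$ we denote these sets by $Z$ and $Z'$. Thus $Z=Z'\cup Z''$, where $Z''$ is the union of the subspaces $\{t=M_iz\}$ for $1\le i\le4$.

We call a cochain {\it fibrewise} if it is linear in each argument over the smooth functions of $w$. Such cochains form a subcomplex, which is invariant under the operators $\partial_j$.

A fibrewise cochain $c$ in $C^p(Z,Z)$ or $C^p(Z,Z')$ induces a cochain in $C^p(K_S,K_S)$ or $C^p(K_S,L_S)$, respectively, for every $S$. To see this, let $f$ be a test function with support outside $K_S$. The projection of $Z\cap\supp f$ to the $w$-space is compact and disjoint from $S$. Hence there is a smooth function $\chi(w)$ which is $1$ near $S$ and satisfies $\chi f\in\II(Z)$. Then $\chi\,c(\ldots,f,\ldots)=0$, so that $c(\ldots,f,\ldots)$ is flat at all points over $S$. By (A), the same holds for all $f\in\II(K_S)$. We keep the name $c$ for the induced cochain.

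\medskip

Let $\theta_if(z,y,t)=f(z,y,t+M_iz)$, so that $\theta_0=\theta_5=\mathrm{id}$. The divided differences along the sides of the pentagon are
\[
  \Delta_if=\frac{\theta_if-\theta_{i-1}f}{\phi_i}=\int_0^1(u_i\cdot\nabla_tf)\big(z,y,t+M_{i-1}z+s\phi_i(z)u_i\big)\,ds.
\]
By (B) they map $\II(Z)$ into $\II(Z')$, and thus they are fibrewise elements of $C^1(Z,Z')$. They satisfy Leibniz' rule
\begin{equation}\label{leibniz}
  \Delta_i(fg)=\theta_{i-1}f\cdot\Delta_ig+\Delta_if\cdot\theta_ig.
\end{equation}
Let $\Lambda^p$ be the space of $p$-forms in $dz_1,dz_2,dz_3$ with constant complex coefficients. We define $J_p\in C^p(Z,Z')\otimes\Lambda^p$ by
\[
  J_p(f_1,\ldots,f_p)=\sum_{1\le i_1<\cdots<i_p\le5}\Delta_{i_1}f_1\cdots\Delta_{i_p}f_p\ d\phi_{i_1}\wedge\cdots\wedge d\phi_{i_p}.
\]
Finally, $\iota$ denotes the interior product with the Euler field in $z$, that is, the antiderivation with $\iota\,dz_j=z_j$. It commutes with $\delta$ and satisfies $\iota^2=0$.

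\begin{proposition}\label{ladder}
$\iota J_{p+1}=-\delta J_p$ for all $p\ge1$.
\end{proposition}

\begin{proof}
In $\iota J_{p+1}(f_0,\ldots,f_p)$ the factor $d\phi_i$ belonging to $f_k$ is removed with the sign $(-1)^k$, and $\Delta_if_k$ is replaced by $\theta_if_k-\theta_{i-1}f_k$. We fix the remaining indices $j_1<\cdots<j_p$ and put $j_0=0$, $j_{p+1}=6$. The sum over $j_k<i<j_{k+1}$ telescopes, so that $d\phi_{j_1}\wedge\cdots\wedge d\phi_{j_p}$ is multiplied by
\[
  \sum_{k=0}^p(-1)^k\Delta_{j_1}f_0\cdots\Delta_{j_k}f_{k-1}\,\big(\theta_{j_{k+1}-1}f_k-\theta_{j_k}f_k\big)\,\Delta_{j_{k+1}}f_{k+1}\cdots\Delta_{j_p}f_p.
\]
By \eqref{leibniz}, the first half of the $k$-th term and the second half of the next one add up to
\[
  (-1)^k\Delta_{j_1}f_0\cdots\Delta_{j_{k+1}}(f_kf_{k+1})\cdots\Delta_{j_p}f_p.
\]
Because of $\theta_0=\theta_5=\mathrm{id}$, the two halves which are left over are
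\[
  -f_0\,\Delta_{j_1}f_1\cdots\Delta_{j_p}f_p\quad\text{and}\quad(-1)^p\Delta_{j_1}f_0\cdots\Delta_{j_p}f_{p-1}\,f_p.
\]
Altogether, these are the terms of $-\delta J_p$.
\end{proof}

We write $J_3=c\ dz_1\wedge dz_2\wedge dz_3$. Since $J_4=0$, the proposition shows that $c\in C^3(Z,Z')$ is a fibrewise cocycle and that $z_1c$, $z_2c$, $z_3c$ are coboundaries of fibrewise cochains. The values of $c$ are jets on $Z'$ only. The next step is to extend it to the other four subspaces.

\begin{proposition}\label{lifting}
There are a fibrewise cocycle $\tilde c\in C^3(Z,Z)$ and a fibrewise cochain $\beta'\in C^2(Z,Z')$ with $\tilde c|_{Z'}=c-\delta\beta'$.
\end{proposition}

\begin{proof}
Put $\phi=z_1(z_2+z_3)$ and $h=(z_1-t_1)(z_2+z_3-t_2)$. By \eqref{vertices}, $h$ vanishes on $Z''$ and $\phi-h$ vanishes on $Z'$. In particular, $t=0$ and $\phi=0$ on $Y=Z'\cap Z''$.

We first show that $c$ can be divided arbitrarily often by $\phi$ up to coboundaries. For a polynomial $q$ in three variables, \eqref{weyl} gives
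\[
  z_j\,q(\partial_z)c=q(\partial_z)(z_jc)-(\partial_jq)(\partial_z)c,
\]
and the first term on the right is the coboundary of a fibrewise cochain. Up to such coboundaries, multiplication of $q(\partial_z)c$ by $\phi$ therefore replaces $q$ by $\partial_1(\partial_2+\partial_3)q$. We choose polynomials $q_0=1,q_1,q_2,\ldots$ with $\partial_1(\partial_2+\partial_3)q_{k+1}=q_k$ and put $c_k=q_k(\partial_z)c$. Then $c_k-\phi c_{k+1}=\delta\gamma_k$ with fibrewise $\gamma_k\in C^2(Z,Z')$, and hence
\begin{equation}\label{division}
  c=\delta\Big(\sum_{k<n}\phi^k\gamma_k\Big)+\phi^nc_n\quad\text{for all } n\in\N.
\end{equation}

Let $\gamma_k=\sum_{\alpha\in\N_0^2}t^\alpha\gamma_{k,\alpha}$ be the Taylor expansion along $Z'$. The coefficients $\gamma_{k,\alpha}$ are continuous and fibrewise, and their values are smooth functions of $w$. They can thus be regarded as cochains with values in $\EE(Z')$ as well as in $\EE(Z'')$. We split
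\[
  \phi^kt^\alpha=\sum_{i=0}^k\binom ki h^i(\phi-h)^{k-i}t^\alpha=r'_{k,\alpha}+r''_{k,\alpha},
\]
where $r''_{k,\alpha}$ collects the terms with $i\ge(k+|\alpha|)/2$. Then $r'_{k,\alpha}$ vanishes on $Z'$, and $r''_{k,\alpha}$ on $Z''$, at least to the order $(k+|\alpha|)/2$. By (A), each continuous seminorm of $\EE(Z')$ or $\EE(Z'')$, respectively, annihilates the values of all but finitely many terms of
\[
  \beta'=\sum_{k,\alpha}r'_{k,\alpha}\gamma_{k,\alpha}\quad\text{and}\quad\beta''=\sum_{k,\alpha}r''_{k,\alpha}\gamma_{k,\alpha}.
\]
These series therefore define fibrewise cochains $\beta'\in C^2(Z,Z')$ and $\beta''\in C^2(Z,Z'')$.

In $C^2(Z,Y)$ we have $\beta'+\beta''=\sum_k\phi^k\gamma_k$, and letting $n\to\infty$ in \eqref{division} gives $c=\delta\beta'+\delta\beta''$ in $C^3(Z,Y)$. Hence the cocycles $c-\delta\beta'$ on $Z'$ and $\delta\beta''$ on $Z''$ agree on $Y$. Finite unions of linear subspaces satisfy the assumption of (C), so that the two cocycles glue to the required $\tilde c$.
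\end{proof}

The question whether $\tilde c$ comes from a polyvector field leads to a linear division problem.

\begin{theo}\label{necessary}
If $\eps$ maps onto $H^3(K_S,K_S)$ then there is a continuous linear map $U:\EE(K_S)\to\EE(L_S)\otimes\Lambda^2$ with $\iota U=J_1$.
\end{theo}

\begin{proof}
We apply the assumption to $\tilde c$ and restrict the values to $L_S$. By proposition \ref{lifting}, the class of $c$ in $H^3(K_S,L_S)$ belongs to the range of $\eps$. The operators $\Delta_i$ annihilate all coordinates except $t_1$ and $t_2$, so that $\alt(c)=0$. Hence this class is zero, i.e., $J_3=\delta\beta$ with $\beta\in C^2(K_S,L_S)\otimes\Lambda^3$.

By proposition \ref{ladder}, $J_2+\iota\beta$ is a cocycle. Proposition \ref{low} yields
\[
  J_2+\iota\beta=\eps(v)-\delta U_0
\]
with $U_0\in C^1(K_S,L_S)\otimes\Lambda^2$ and a $\Lambda^2$-valued bivector field $v$. Applying $\iota$ and using $\iota J_2=-\delta J_1$ we get $\delta(\iota U_0-J_1)=\eps(\iota v)$. As $\eps$ is injective in cohomology, $\iota v=0$ and $X=\iota U_0-J_1$ is a derivation, hence $X=\sum_jX(x_j)\partial_j$.

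The pentagon is closed, which means $\sum_i\phi_iu_i=0$. This gives $J_1(t_1)=J_1(t_2)=0$, and thus $J_1(x_j)=0$ and $X(x_j)=\iota U_0(x_j)$ for all $j$. Therefore $U=U_0-\sum_jU_0(x_j)\partial_j$ satisfies $\iota U=J_1$.
\end{proof}

\section{Sets without the HKR property}

We fix an enumeration $a_1,a_2,\ldots$ of $\{1,2,\ldots\}^3$ such that the coordinates of $a_\ell$ are at most $\ell$. For an integer $\nu\ge2$ we put $\ro=4^{-\nu}$ and define $\tau_1,\ldots,\tau_\nu$ and $\sigma_1,\ldots,\sigma_\nu$ by
\[
  \tau_\nu=\ro^\nu,\quad\tau_{\ell-1}=\tau_\ell^2,\qquad\sigma_1=\tau_1^\nu,\quad\sigma_{\ell+1}=\sigma_\ell^2.
\]
All these numbers depend on $\nu$, although the notation does not show it. Note that $\tau_\ell$ increases with $\ell$ whereas $\sigma_\ell$ decreases. With the first two unit vectors $e_1,e_2$ of the $y$-space and $b_\nu=e_1/\nu$ we consider, for $1\le\ell\le\nu$, the rectangles and grids
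\begin{align*}
  R_{\nu,\ell}&=\{\ro a_\ell\}\times\big(b_\nu+[0,\sigma_\ell]e_1+[0,\tau_\ell]e_2\big),\\
  G_{\nu,\ell}&=\{\ro a_\ell\}\times\big\{b_\nu+\tfrac i\nu\sigma_\ell e_1+\tfrac j\nu\tau_\ell e_2:\ i,j\in\{0,\ldots,\nu\}\big\}.
\end{align*}
They tend to the origin for $\nu\to\infty$. Hence the sets
\[
  S_{\min}=\{0\}\cup\bigcup_{\nu,\ell}G_{\nu,\ell}\quad\text{and}\quad S_{\max}=\big([0,1]^3\times[0,1]e_1\big)\cup\bigcup_{\nu,\ell}R_{\nu,\ell}
\]
are compact.

\begin{theo}\label{main}
Let $d\ge7$ and $K=K_S\subseteq\R^d$ for a compact set $S$ with $S_{\min}\subseteq S\subseteq S_{\max}$. Then the Whitney $p$-vector fields have infinite codimension in $\HH^p(\EE(K),\EE(K))$ for $3\le p\le d+3$.
\end{theo}

In view of proposition \ref{higher} and theorem \ref{necessary} we only have to exclude the operator $U$. This is done by propositions \ref{local} and \ref{algebraic}. The first one turns $U$ into a local operator on polynomials, and the second one shows that no such operator exists.

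\subsection{Reduction to a local operator}
For a polynomial $P$ in the five variables $(z,t)$ let $DP$ be the restriction of $J_1P$ to $t=0$. With $\xi_i(z)=(z,M_iz)$ this is
\begin{equation}\label{D}
  DP(z)=\sum_{i=1}^5\frac{P(\xi_i(z))-P(\xi_{i-1}(z))}{\phi_i(z)}\,d\phi_i.
\end{equation}

\begin{proposition}\label{local}
Let $S$ be as in theorem \ref{main}, and let $U:\EE(K_S)\to\EE(L_S)\otimes\Lambda^2$ be continuous and linear with $\iota U=J_1$. Then there are $m\in\N$ and a linear map $T:\C[z,t]\to\C[z]\otimes\Lambda^2$ such that, for all $P$ and $\ell$,
\begin{itemize}
\item[($\alpha$)] $(\iota TP)(a_\ell)=DP(a_\ell)$,
\item[($\beta$)] $TP(a_\ell)=0$ if $P$ is $m$-flat at $\xi_0(a_\ell),\ldots,\xi_4(a_\ell)$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $K=K_S$, $L=L_S$, and
\[
  \|F\|_k=\sup\{|\partial^\alpha F(x)|:|\alpha|\le k,\ x\in[-3,3]^d\}.
\]
The corresponding quotient seminorms $\|\cdot\|_{k,K}$ and $\|\cdot\|_{k,L}$ define the topologies of $\EE(K)$ and $\EE(L)$. For every $k$ there are $m_k>k$ and $C_k$ with
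\begin{equation}\label{continuity}
  \|Uf\|_{k,L}\le C_k\|f\|_{m_k,K}.
\end{equation}
We choose successively
\[
  m=m_0,\quad N_1=2m+1,\quad m'=m_{N_1},\quad N_2=2m'+1,
\]
and abbreviate $\partial^N=\partial_{y_1}^{N_1}\partial_{y_2}^{N_2}$ and $|N|=N_1+N_2$. Let $\chi$ be a smooth function on $\R$ with support in $[-2,2]$ which is $1$ near $[-1,1]$, and put
\[
  \eta_\nu(y)=\chi\big(8\nu^2(y_1-1/\nu)\big)\,\frac{(y_1-1/\nu)^{N_1}\,y_2^{N_2}}{N_1!\,N_2!}.
\]
This function vanishes near all $R_{\mu,k}$ with $\mu\neq\nu$, it is $m'$-flat on $\{y_2=0\}$, and $\partial^N\eta_\nu(b_\nu)=1$. For a polynomial $P$ and $\ell\le\nu$ we define
\[
  f_{\nu,P}(x)=\ro^2\,\eta_\nu(y)\,P(z/\ro,t/\ro),\qquad V_{\nu,\ell}P=\partial^N(Uf_{\nu,P})(\ro a_\ell,b_\nu,0)\in\Lambda^2.
\]
Since $J_1$ is fibrewise, $J_1f_{\nu,P}(z,y,0)=\ro\,\eta_\nu(y)\,DP(z/\ro)$. We apply $\partial^N$ to $\iota Uf_{\nu,P}=J_1f_{\nu,P}$ at the point $(\ro a_\ell,b_\nu,0)$ and divide by $\ro$. Writing $\iota_a$ for the interior product with a vector $a$ we get
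\begin{equation}\label{exact}
  \iota_{a_\ell}V_{\nu,\ell}P=DP(a_\ell).
\end{equation}

The main point is the following claim:
\begin{equation}\label{vanishing}
  \lim_{\nu\to\infty}V_{\nu,\ell}P=0\quad\text{if $P$ is $m$-flat at }\xi_0(a_\ell),\ldots,\xi_4(a_\ell).
\end{equation}
We fix such $P$ and $\ell$ and let $\nu>\max\{\ell,N_2\}$. The notation $A\lesssim B$ will mean $A\le C\ro^{-C}B$ with a constant $C$ independent of $\nu$. Take a test function $\psi_0$ with support in $(-\frac12,\frac12)^3$ which is $1$ near $0$, put $\psi(z)=\sum_{k<\ell}\psi_0(z/\ro-a_k)$, and decompose $f_{\nu,P}=f+g$ with
\[
  f=(1-\psi)f_{\nu,P}\quad\text{and}\quad g=\psi f_{\nu,P}.
\]

The function $f$ is $m$-flat at all points of $K$ except possibly those over $R_{\nu,k}$ with $k>\ell$. Indeed, the factor $\eta_\nu$ takes care of $\{y_2=0\}$ and of the rectangles with $\mu\ne\nu$, the factor $1-\psi$ of $k<\ell$, and the polynomial of $k=\ell$. At the exceptional points we have $|y_1-1/\nu|\le\sigma_\ell^2$. By (A), multiplication with $\chi((y_1-1/\nu)/\sigma_\ell^2)$ does not change $\|f\|_{m,K}$. As $f$ contains the factor $(y_1-1/\nu)^{N_1}$, Leibniz' rule gives
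\[
  \|f\|_{m,K}\lesssim\sigma_\ell^{2(N_1-m)}=\sigma_\ell^{N_1+1}.
\]
Similarly, $g$ is $m'$-flat at all points of $K$ except possibly those over $R_{\nu,k}$ with $k<\ell$, and there $|y_2|\le\tau_\ell^2$. Multiplication with $\chi(y_2/\tau_\ell^2)$ shows
\[
  \|g\|_{m',K}\lesssim\tau_\ell^{2(N_2-m')}=\tau_\ell^{N_2+1}.
\]
From \eqref{continuity} with $k=0$ and $k=N_1$ we obtain
\begin{equation}\label{two}
  \sup_L|Uf|\lesssim\sigma_\ell^{N_1+1}\quad\text{and}\quad\sup_L|\partial_{y_1}^{N_1}Ug|\lesssim\tau_\ell^{N_2+1}.
\end{equation}
Moreover, $\|f\|_k+\|g\|_k\lesssim1$ for each fixed $k$. Hence $Uf$ and $Ug$ have representatives $F$ and $G$ with $\|F\|_{|N|+1}+\|G\|_{|N|+1}\lesssim1$.

Put $x_0=(\ro a_\ell,b_\nu,0)$. The divided difference of $F$ at $x_0$ of order $N_1$ in $y_1$ and $N_2$ in $y_2$, with the step sizes $\sigma_\ell/\nu$ and $\tau_\ell/\nu$, involves only values on $G_{\nu,\ell}\times\{0\}\subseteq L$. Up to the factor $N_1!\,N_2!$ it is a weighted mean of $\partial^NF$ over a rectangle of diameter $\le2\tau_\ell$ containing $x_0$. Therefore
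\[
  |\partial^NF(x_0)|\lesssim\sigma_\ell^{-N_1}\tau_\ell^{-N_2}\sup_L|F|+\tau_\ell\|F\|_{|N|+1}.
\]
The divided difference of $\partial_{y_1}^{N_1}G$ in the variable $y_2$ alone gives
\[
  |\partial^NG(x_0)|\lesssim\tau_\ell^{-N_2}\sup_L|\partial_{y_1}^{N_1}G|+\tau_\ell\|G\|_{|N|+1}.
\]
With \eqref{two} and $\sigma_\ell\le\tau_\ell^\nu$ we arrive at
\[
  |V_{\nu,\ell}P|\lesssim\sigma_\ell\tau_\ell^{-N_2}+\tau_\ell\le2\tau_\ell\le2\ro^\nu,
\]
which proves \eqref{vanishing}.

Next we replace the values $V_{\nu,\ell}P$ by those of a polynomial. If $P$ is a monomial of degree $n$, then $Uf_{\nu,P}$ has a representative $H$ with $\|H\|_{|N|+n+1}\le C\nu^C\ro^{2-n}$, where $C$ is independent of $\nu$. Let $T_\nu P$ be the Taylor polynomial of order $n$ at the origin of $z\mapsto\partial^NH(\ro z,b_\nu,0)$. For fixed $\ell$ the remainder at $a_\ell$ is $O(\nu^C\ro^{2-n}\ro^{n+1})$. We extend $T_\nu$ linearly and get
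\begin{equation}\label{taylor}
  \lim_{\nu\to\infty}\big(T_\nu P(a_\ell)-V_{\nu,\ell}P\big)=0\quad\text{for all $P$ and $\ell$.}
\end{equation}

Finally, we look for $T$ among the linear maps with $\deg TP\le\deg P$ for all monomials $P$. Then ($\alpha$) and ($\beta$) form a system of linear equations for the coefficients of these polynomials $TP$, and each equation contains only finitely many unknowns. Such a system is solvable as soon as every finite linear relation between its left hand sides also holds for its right hand sides. This is the case here: by \eqref{exact}, \eqref{vanishing}, and \eqref{taylor}, each left hand side evaluated at $T_\nu$ converges to the corresponding right hand side.
\end{proof}

\subsection{An algebraic obstruction}
The following proposition completes the proof of theorem \ref{main}. It is here that the particular shape of the pentagon matters.

\begin{proposition}\label{algebraic}
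For no $m\in\N$ is there a linear map $T:\C[z,t]\to\C[z]\otimes\Lambda^2$ satisfying {\rm($\alpha$)} and {\rm($\beta$)}.
\end{proposition}

\begin{proof}
Assume that $T$ exists. We rename the five variables of its argument as $\xi$ and extend $T$ and $D$ linearly over the field $\C(z)$ to $\C(z)[\xi]$. We regard $\xi_0,\ldots,\xi_4$ as five distinct points of $\C(z)^5$, so that \eqref{D} remains valid.

A polynomial in $z$ which vanishes at all $a_\ell$ is zero. Hence ($\alpha$) gives $\iota T=D$. Moreover, $TP=0$ for each $P\in\C(z)[\xi]$ which is $m$-flat with respect to $\xi$ at $\xi_0,\ldots,\xi_4$. Indeed, after clearing denominators we can apply ($\beta$) to $P(a_\ell,\cdot)$ and get $TP(a_\ell)=0$ for all $\ell$.

For $I\subseteq\{0,\ldots,4\}$ we choose $P_I\in\C(z)[\xi]$ such that $P_I-1$ is $m$-flat at $\xi_i$ for $i\in I$ and $P_I$ is $m$-flat at $\xi_j$ for $j\notin I$. The rational $2$-form $W_I=TP_I$ does not depend on this choice. In particular,
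\begin{equation}\label{additive}
  W_{\{1\}}=W_{\{1,2\}}-W_{\{2\}}.
\end{equation}

We claim that $W_I$ is regular at each $a\in\C^3$ with $M_ia\neq M_ja$ for all $i\in I$ and $j\notin I$. For such $i,j$ choose a coordinate function $s_{ij}$ on $\C^5$ which separates $\xi_i(a)$ from $\xi_j(a)$. Then we may take
\[
  P_I=1-\prod_{i\in I}(1-Q_i)^{m+1}\quad\text{with}\quad Q_i(\xi)=\prod_{j\notin I}\left(\frac{s_{ij}(\xi-\xi_j)}{s_{ij}(\xi_i-\xi_j)}\right)^{m+1}.
\]
The coefficients of $P_I$ are regular at $a$, and $T$ maps monomials to polynomial forms. This proves the claim.

From \eqref{vertices} we have $M_2z-M_1z=(0,z_2)$ and
\begin{align*}
  M_1z-M_0z&=(z_1,0), & M_2z-M_0z&=(z_1,z_2),\\
  M_1z-M_3z&=(-z_3,-z_2-z_3), & M_2z-M_3z&=(-z_3,-z_3),\\
  M_1z-M_4z&=(z_1,-z_2-z_3), & M_2z-M_4z&=(z_1,-z_3).
\end{align*}
Hence $W_{\{1\}}$ is regular for $z_1z_2\ne0$, $W_{\{2\}}$ for $z_2z_3\neq0$, and $W_{\{1,2\}}$ for $z_1z_3\neq0$. The coefficients of these three forms are thus Laurent polynomials without negative powers of $z_3$, $z_1$, and $z_2$, respectively. By \eqref{additive}, the monomial $z_1^{-1}z_2^{-1}$ does not occur in any coefficient of
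\[
  W_{\{1\}}=A\,dz_1\wedge dz_2+B\,dz_1\wedge dz_3+C\,dz_2\wedge dz_3.
\]
On the other hand, \eqref{D} yields
\[
  \iota W_{\{1\}}=DP_{\{1\}}=\frac{dz_1}{z_1}-\frac{dz_2}{z_2}.
\]
Comparing the coefficients of $dz_1$ we find $-z_2A-z_3B=1/z_1$. We may set $z_3=0$ in this identity and obtain $A(z_1,z_2,0)=-z_1^{-1}z_2^{-1}$, a contradiction.
\end{proof}

The two extreme choices of $S$ give the sets announced in the introduction. For $S_{\min}$ only finitely many points lie outside any neighbourhood of $0$.

\begin{example}
$K_{S_{\min}}$ consists of a null sequence and its limit, and it does not have the HKR property.
\end{example}

Recall that $K$ is quasiconvex if any two points $x,x'\in K$ can be joined in $K$ by a path of length $\le C|x-x'|$.

\begin{example}
$K=K_{S_{\max}}$ is contractible and quasiconvex, each power $K^q$ is regularly situated to the diagonal of $(\R^d)^q$, and $K$ does not have the HKR property.
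\end{example}

\begin{proof}
The set $K_0=K\cap\{y_2=0\}$ is a union of five convex polytopes containing $0$. It is thus a star-shaped compact polyhedron, and in particular quasiconvex. The rest of $K$ consists of rectangles with one side in $K_0$, and shrinking $y_2$ deforms $K$ to $K_0$. Hence $K$ is contractible.

Two different rectangles with the same index $\nu$ have distance at least $\ro$, since their $(z,t)$-coordinates are different points of $\ro\,\mathbb Z^5$. For indices $\nu<\mu$ the distance is at least $1/(4\nu^2)$. In both cases it exceeds the heights of the two rectangles. If $x,x'\in K$ do not lie in a common rectangle we therefore have $y_2,y_2'\le|x-x'|$. A path of the required length is then obtained by moving both points down to $K_0$ and joining them there.

Finally, the distances from a diagonal point $(x,\ldots,x)$ to $K^q$ and to the diagonal of $K^q$ are both equal to $\sqrt q\,\dist(x,K)$.
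\end{proof}

By theorem \ref{sufficient} there is no counterexample on the real line. We do not know whether there is one in any of the dimensions $2\le d\le6$.

\end{document}
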